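\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}

\title{A short proof of the log-local principle for the toric boundary}
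\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\QQ$-factorial projective toric variety whose toric prime divisors $D_1,\dots,D_l$ are nef. Bousseau, Brini and van Garrel showed that, for descendent point insertions, the genus $0$ maximally tangent log Gromov--Witten invariants of $X$ agree up to an explicit factor with the local invariants of $\bigoplus_j\cO_X(-D_j)$. They evaluated one side tropically and the other by a mirror theorem. We give a direct proof that uses neither tool. A line bundle on a nodal rational curve has a unique connection with a logarithmic pole at a given marking. Differentiating the equations of the $D_j$ with these connections localises the local virtual class on the maximally tangent curves, which can be counted by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, and let $D=D_1+\dots+D_l$ be a simple normal crossing divisor with nef components. A curve class $\beta$ gives rise to two virtual counts of rational curves:
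\begin{itemize}
\item the \emph{log} count of curves in $X$ that touch each $D_j$ at a single point, with order $\beta\cdot D_j$;
\item the \emph{local} count of curves in the total space of $\bigoplus_j\cO_X(-D_j)$.
\end{itemize}
Van Garrel, Graber and Ruddat proposed the following \emph{log-local principle}, and proved it for smooth $D$.

\begin{conj}[\cite{vGGR}]\label{conj}
If all $\beta\cdot D_j$ are positive, then for any insertions the log count is $\prod_j(-1)^{\beta\cdot D_j-1}\,\beta\cdot D_j$ times the local count.
\end{conj}

In this generality the conjecture is false \cite{NR}. For the toric boundary and point insertions it is true, even when $X$ is singular.

\begin{thm}[Bousseau--Brini--van Garrel \cite{BBvG}]\label{thm:intro}
Let $D$ be the toric boundary of a $\QQ$-factorial projective toric variety $X$, and suppose that each $D_j$ is nef. In every degree, the genus $0$ maximally tangent log invariants and the genus $0$ local invariants with descendent point insertions are given by closed formulas, and they satisfy the log-local principle.
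\end{thm}

The precise statements are Theorems \ref{thm:cycle}--\ref{thm:main} below. The purpose of this note is to prove them by an elementary geometric argument.

Here is the idea. Let $f\colon C\to X$ be a genus $0$ stable map with a marking $x_j$ for each $D_j$, and let $s_j$ be the pulled-back equation of $D_j$, a section of $L_j=f^*\cO(D_j)$. Since $\omega_C(x_j)$ has no cohomology, there is exactly one connection
\[
\nabla^{x_j}\colon L_j\longrightarrow L_j\otimes\omega_C(x_j).
\]
The derivatives $\nabla^{x_j}s_j$ form a section of a vector bundle on the space of stable maps. By Serre duality, the Euler class of this bundle computes the local count multiplied by the factor in Conjecture \ref{conj}. On a smooth curve not mapping into $D$, the section vanishes exactly when $f$ is maximally tangent, and it does so transversally. The zeros with singular source and image not in $D$ form a family that is too small to contribute. A point insertion discards the curves inside $D$, so the principle follows before either side has been computed. The closed formulas then come from solving monomial equations in a torus.

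\subsection*{Relation to \cite{BBvG} and \cite{NR}}

The proof in \cite{BBvG} rests on a tropical correspondence theorem and a multiplicity formula \cite{MR1,MR2} on the log side, and on the mirror theorem for toric stacks \cite{CCIT} and a reconstruction argument on the local side. It treats $(\PP^1)^n$ separately, using the main theorem of \cite{vGGR} and product formulas. We use none of these, and no degeneration or torus localisation. From Gromov--Witten theory we need only the construction of the moduli spaces and their virtual classes, and the divisor equation. The argument also gives more: one point insertion suffices for the principle, whatever the other insertions are.

Nabijou and Ranganathan \cite{NR} traced the failure of Conjecture \ref{conj} to excess components in a \emph{naive} moduli space, where tangency is imposed along each $D_j$ separately. We owe this point of view to them: our zero locus plays the role of their naive space, and Proposition \ref{prop:dim} rules out the excess components that could matter. Related comparisons for smooth $X$ are in \cite{BNTY,BNR}, and a quasimap version is in \cite{CMS}. In \cite{NR,BNTY,CMS} the link with the local theory ultimately comes from a degeneration formula. Proposition \ref{prop:strong} has the shape of the ``strong form'' of the principle, conjectured in \cite{TY}.

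Imposing tangency through the vanishing of derivatives of $s_j$ at a marking goes back to Gathmann \cite{Ga}, and the cohomological approach to connections goes back to Atiyah \cite{At}. We are not aware of an earlier use of the section $(\nabla^{x_j}s_j)_j$. On the log side, Section \ref{sec:logmethod} recalls results of Ranganathan \cite{Ra}, and the sections of the cotangent lines in Section \ref{sec:log} are those of Kapranov \cite{Ka}. The reduction to a count of maps with smooth source is standard; see for instance \cite{Si}.

\section{Setup}

\subsection{Notation}

We work over $\CC$, with rational coefficients in cohomology and Chow groups. From now on $(X,D)$ is as in Theorem \ref{thm:intro}. Let $n\geq1$ be the dimension of $X$ and $r$ its Picard rank, so that $l=n+r$. Let $T=N\otimes\CC^*$ be the dense torus, and $v_j\in N$ the primitive generator of the ray of $D_j$. For $v\in N$ we write $z\mapsto z^v$ for the corresponding one-parameter subgroup of $T$.

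Nefness enters through the next lemma, a variant of \cite[Proposition 5.3]{FS}.

\begin{lem}\label{lem:blocks}
There are a partition $\{1,\dots,l\}=I_1\sqcup\dots\sqcup I_r$ into \emph{blocks} of sizes $n_i+1\geq2$, positive integers $b_j$, and a finite surjective morphism
\[
g=(g_1,\dots,g_r)\colon X\longrightarrow\PP^{n_1}\times\dots\times\PP^{n_r},
\]
such that the coordinate hyperplanes of $\PP^{n_i}$ pull back to the divisors $b_jD_j$, $j\in I_i$. The classes $g_i^*\cO(1)$ form a basis of $\operatorname{Pic}(X)_\QQ$.
\end{lem}

\begin{proof}
The $r$ divisors $D_j$ that miss a given $T$-fixed point form a basis of $\operatorname{Pic}(X)_\QQ$. A nef class has non-negative coordinates in this basis, by convexity of its support function \cite[Chapter 6]{CLS}. As the basis consists of nef classes, it spans the nef cone. Every $D_j$ misses some fixed point, and so lies on one of the $r$ rays of this cone. This defines the blocks, and shows that every fixed point is missed by one divisor from each block.

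Choose the $b_j$ so that the $b_jD_j$, $j\in I_i$, are linearly equivalent Cartier divisors. Their intersection is closed and $T$-invariant and contains no fixed point, so it is empty. Hence $n_i\geq1$, and these divisors define a morphism $g_i$. The class $\sum_ig_i^*\cO(1)$ is interior to the nef cone, hence ample, so $g$ is finite. It is surjective because $\sum_in_i=n$.
\end{proof}

In particular $r\leq n$. Note that $X$ itself need not be a product, as $(\PP^1\times\PP^1)/\{\pm1\}$ shows.

Fix a non-zero effective curve class $\beta$. We assume that the numbers $e_j:=\beta\cdot D_j$ are integers, as otherwise there are no maps to count on either side. We number the divisors so that
\[
e_1,\dots,e_k>0,\qquad e_{k+1}=\dots=e_l=0 .
\]
The main case is $k=l$.

The space of rational relations among the $v_j$ is dual to $\operatorname{Pic}(X)_\QQ$. By Lemma \ref{lem:blocks}, it has a basis consisting of one relation $\sum_{j\in I_i}w_jv_j=0$ for each block, where the $w_j$, $j\in I_i$, are positive integers without common factor. Thus $e_j=w_jd_i$ for $j\in I_i$, with integers $d_i\geq0$. Put $G=N/\sum_j\ZZ v_j$ and
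\begin{equation}\label{eq:iota}
\iota(\beta):=|G|\,\prod_{j=1}^lw_j\,\prod_{i=1}^rd_i^{\,n_i}.
\end{equation}
This is zero if $k<l$. If $k=l$, then
\begin{equation}\label{eq:index}
\iota(\beta)=\Big[N:\sum_j\ZZ\,e_jv_j\Big].
\end{equation}
Indeed, $\sum_j\ZZ v_j/\sum_j\ZZ e_jv_j$ is the direct sum over $i$ of the quotients of $\bigoplus_{j\in I_i}\ZZ/w_jd_i$ by the element $(w_j)_{j\in I_i}$, which has order $d_i$.

Let $\Mb_m$ be the stack of genus $0$ stable maps of class $\beta$ to the variety $X$, with markings $p_1,\dots,p_m$. It carries evaluation maps $\ev_h$, cotangent lines $\LL_h$ and classes $\psi_h=c_1(\LL_h)$. On $\Mb_{m+k}$ we call the last $k$ markings $x_1,\dots,x_k$, and $\rho\colon\Mb_{m+k}\to\Mb_m$ forgets them. Both theories will give a class on $\Mb_m$ of dimension
\[
\nu:=n+m+k-3.
\]

\subsection{Log Gromov--Witten invariants}

Give $X$ its toric log structure. Let $\Mb^{\log}$ be the stack of genus $0$ stable log maps of class $\beta$ with contact order $0$ at each $p_h$ and $e_jv_j$ at $x_j$. By \cite{GS,Ch,AC} it is proper and has a virtual class of dimension $\nu$. Forgetting the log structures gives a morphism $\Mb^{\log}\to\Mb_{m+k}$. We write $[\Mb_m]^{\log}$ for the pushforward of the virtual class to $\Mb_m$.

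For $m\geq1$ and non-negative integers $a_1,\dots,a_m$ with
\begin{equation}\label{eq:dim}
a_1+\dots+a_m=\nu-mn,
\end{equation}
the log invariants with descendent point insertions are
\begin{equation}\label{eq:inv}
N^{\log}_\beta(a_1,\dots,a_m):=\int_{[\Mb_m]^{\log}}\prod_{h=1}^m\ev_h^*\pt\,\psi_h^{a_h}.
\end{equation}
Using the cotangent lines of $\Mb^{\log}$ instead, as in \cite{BBvG}, gives the same numbers by Lemma \ref{lem:psi}(1).

\subsection{Local Gromov--Witten invariants}\label{sec:locdef}

Let $\cX=[V/\Gamma]$ be the smooth Deligne--Mumford stack given by the Cox presentation of $X$. Here $V\subset\CC^l$ is open and $\Gamma=\operatorname{Hom}(\operatorname{Cl}(X),\CC^*)$. The $D_j$ are Cartier on $\cX$, and $\cX\to X$ is an isomorphism away from their pairwise intersections.

Let $\cK_m$ be the stack of genus $0$ twisted stable maps to $\cX$ of class $\beta$ with $m$ untwisted markings. Its source curves can have stack structure only at the nodes, where it is balanced. Passing to coarse spaces defines a proper quasi-finite morphism $\epsilon\colon\cK_m\to\Mb_m$ \cite[Theorem 1.4.1]{AV}. The stack $\cK_m$ has a virtual class of dimension $n+m-3+\sum_je_j$, defined by the relative obstruction spaces $H^1(f^*T_\cX)$ \cite[Section 4.5]{AGV}.

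On the universal curve $\pi\colon\cC\to\cK_m$, let $L_j=f^*\cO_\cX(D_j)$, and let $s_j$ be its canonical section. For $j\leq k$, the degree of $L_j$ is non-negative on each component of a fibre and positive on at least one. So $L_j^{-1}$ has no sections on any fibre, and $R^1\pi_*L_j^{-1}$ is a vector bundle of rank $e_j-1$. Put
\[
[\cK_m]^{\loc}:=\prod_{j=1}^k\ctop(R^1\pi_*L_j^{-1})\cap[\cK_m]^{\vir},\qquad[\Mb_m]^{\loc}:=\epsilon_*[\cK_m]^{\loc}.
\]
We define $N_\beta^{\loc}(a_1,\dots,a_m)$ by \eqref{eq:inv}, with $[\Mb_m]^{\loc}$ in place of $[\Mb_m]^{\log}$.

The forgetful map $\cK_{m+1}\to\cK_m$ is the universal curve, and the virtual class pulls back along it \cite[Section 8]{AGV}. So do the bundles $R^1\pi_*L_j^{-1}$. This gives the divisor equation
\begin{equation}\label{eq:divisor}
\rho_*\Big(\prod_{j=1}^k\ev_{x_j}^*D_j\cap[\Mb_{m+k}]^{\loc}\Big)=e_1\cdots e_k\,[\Mb_m]^{\loc}.
\end{equation}

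\section{Main results}

Put
\[
\kappa(\beta):=\prod_{j=1}^k(-1)^{e_j-1}e_j .
\]
Let $U_m\subset\Mb_m$ be the open substack of maps $f$ such that, for each $i$, the image of $g_i\circ f$ meets the dense torus of $\PP^{n_i}$. It contains every map whose image is not inside $D$.

\begin{thm}\label{thm:cycle}
For every $m\geq0$, the equality
\[
[\Mb_m]^{\log}=\kappa(\beta)\,[\Mb_m]^{\loc}
\]
holds in the Chow group of $U_m$. In particular, Conjecture \ref{conj} holds for $(\PP^1)^n$ as an equality of virtual classes.
\end{thm}

For the last assertion, note that if $X=(\PP^1)^n$ and $k=l$, then each $g_i\circ f$ is onto $\PP^1$, so $U_m=\Mb_m$.

\begin{thm}\label{thm:log}
Whenever \eqref{eq:dim} holds, we have, with the convention $0^0=1$,
\[
N_\beta^{\log}(a_1,\dots,a_m)=\frac{(a_1+\dots+a_m)!}{a_1!\cdots a_m!}\;\iota(\beta)^{m-1}.
\]
\end{thm}

\begin{thm}\label{thm:loc}
Whenever \eqref{eq:dim} holds, we have, with the same convention,
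\[
N_\beta^{\loc}(a_1,\dots,a_m)=\frac{(-1)^{e_1+\dots+e_k-k}}{e_1\cdots e_k}\cdot\frac{(a_1+\dots+a_m)!}{a_1!\cdots a_m!}\;\iota(\beta)^{m-1}.
\]
\end{thm}

For $k=l$, the invariants $R\mathfrak p$ and $R\mathfrak q$ of \cite{BBvG} are $N_\beta^{\log}(l-2)=1$ and $N_\beta^{\log}(0,r-1)=\iota(\beta)$, and $\mathfrak p$ and $\mathfrak q$ are their local counterparts. For a product of fake weighted projective spaces, $G$ is the product of the groups $G_i$ appearing there, so \eqref{eq:iota} gives the formulas of that paper.

\begin{thm}\label{thm:main}
For every $m\geq1$ and every cohomology class $\gamma$ on $\Mb_m$,
\[
\int_{[\Mb_m]^{\log}}\ev_1^*\pt\cup\gamma=\kappa(\beta)\int_{[\Mb_m]^{\loc}}\ev_1^*\pt\cup\gamma .
\]
In particular, the log-local principle holds for all descendent point insertions.
\end{thm}

We prove Theorem \ref{thm:log} in Section \ref{sec:log} and the other three theorems in Section \ref{sec:loc}.

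\begin{rem}[Degrees with $k<l$]
In \cite{BBvG} the log curves keep a free marking for each $j>k$. With that convention, the log class on $\Mb_m$ has dimension $\nu+l-k$. By Lemma \ref{lem:logclass} it is supported on the set $\rho(W)$, whose dimension is at most $\nu$. So it vanishes, as does the factor $\prod_{j=1}^l(-1)^{e_j-1}e_j$. This is the vanishing statement, and the form of the principle, given in \cite{BBvG} for these degrees. Here it matters that the insertions are pulled back from $\Mb_m$.

The local class is defined in \cite{BBvG} only for $k=l$. For $k<l$, the formula for $\mathfrak p$ stated there must be read with $k$ in place of $n+r$, both in the sign and in the power of $\psi_1$. It then agrees with Theorem \ref{thm:loc}. Some such change is necessary. For $\PP^1\times\PP^1$ and $\beta=(1,0)$, a point condition leaves a single stable map, so $\ev_1^*\pt\,\psi_1^2$ integrates to $0$, whereas the unchanged formula gives $1$.
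\end{rem}

\section{Computational methods}

\subsection{The log side: maps with smooth source}\label{sec:logmethod}

Let $M^\circ\subset\Mb_{m+k}$ be the reduced locally closed substack of maps with smooth source such that $f^*D_j=e_jx_j$ for $j\leq k$, and $f$ misses $D_j$ for $j>k$. These maps avoid the pairwise intersections of the $D_j$. In a coordinate $z$ in which each $x_j$ has a finite value $z_j$, they are exactly the maps
\begin{equation}\label{eq:param}
f(z)=t\cdot\prod_{j=1}^k(z-z_j)^{e_jv_j},\qquad t=f(\infty)\in T,
\end{equation}
because the pullback of a character of $T$ is determined up to a constant by its divisor. So $M^\circ$ is a $T$-torsor over the stack of smooth $(m+k)$-pointed rational curves. It is smooth and irreducible of dimension $\nu$. Let $W$ be its closure in $\Mb_{m+k}$.

\begin{lem}[cf.\ \cite{Ra}]\label{lem:logclass}
The virtual class of $\Mb^{\log}$ pushes forward to $[W]$. Hence $[\Mb_m]^{\log}=\rho_*[W]$.
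\end{lem}

\begin{proof}
The obstruction spaces of $\Mb^{\log}$ relative to the stack of log curves are $H^1(C,f^*T_X^{\log})$ \cite[Section 5]{GS}. They vanish, since $T_X^{\log}$ is trivial and $C$ has genus $0$. So $\Mb^{\log}$ is smooth over that stack, and its virtual class is its fundamental class. The stack of log curves is log smooth, so its locus of trivial log structure is open and dense. The same is then true of $\Mb^{\log}$, where this locus is $M^\circ$.
\end{proof}

\subsection{The local side: connections on rational curves}

Let $\pi\colon\cC\to S$ be a family of nodal curves of genus $0$, possibly with balanced twisted nodes. Its dualising sheaf $\omega$ is the pullback of that of the coarse curve, and it receives the derivation $\rd\colon\cO_\cC\to\omega$. Let $x$ be a section of the smooth locus. On each fibre $\cO(-x)$ has no cohomology, so Serre duality gives
\begin{equation}\label{eq:acyclic}
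R\pi_*\,\omega(x)=0 .
\end{equation}
It follows that for two disjoint such sections $q,q'$ there is a unique section $\omega_{qq'}$ of $\omega(q+q')$ with residue $1$ at $q$.

If $A$ is a component of a single untwisted curve $C$, write $q_A$ for the image of $q$ under the retraction $C\to A$ that contracts all other components. In a general coordinate $z$ on $A$,
\begin{equation}\label{eq:form}
\omega_{qq'}|_A=\rd\log\frac{z-q_A}{z-q'_A},
\end{equation}
since the forms on the right glue to a section with the required residue. This form is zero if $q_A=q'_A$, and has no zeros otherwise.

\begin{lem}\label{lem:conn}
Every line bundle $L$ on $\cC$ has a unique relative connection with a pole at $x$, that is, an $\cO_S$-linear map
\[
\nabla^x\colon L\to L\otimes\omega(x)\qquad\text{with}\qquad\nabla^x(\varphi s)=\varphi\,\nabla^xs+s\otimes\rd\varphi .
\]
It is compatible with base change, tensor products and pullback from the coarse curve. On a single untwisted curve with distinct smooth points $x,x'$,
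\begin{equation}\label{eq:diff}
\nabla^{x'}-\nabla^{x}=(\deg L)\,\omega_{xx'} .
\end{equation}
\end{lem}

\begin{proof}
Such connections exist \'etale locally and form a torsor under $\omega(x)$. By \eqref{eq:acyclic}, the torsor has exactly one global section. The compatibilities follow from uniqueness.

On an untwisted curve, write $\nabla^x=\rd+\alpha$ in local frames. The residues of $\alpha$ do not depend on the frame. On a component $A$ they add up to $-\deg L|_A$, by the residue theorem for $\nabla^xs/s$, where $s$ is a non-zero rational section of $L|_A$. The two residues at each node cancel, so the residue at $x$ is $-\deg L$. Hence $\nabla^{x'}-\nabla^x$ is a section of $\omega(x+x')$ with residue $\deg L$ at $x$.
\end{proof}

\begin{ex}\label{ex:P1}
Take $C=\PP^1$, $x=\infty$ and $L=\cO(e\cdot\infty)$ with $e>0$. The sections of $L$ are the polynomials $P$ of degree at most $e$. Those of $L\otimes\omega(x)$ are the forms $Q\,\rd z$ with $\deg Q\leq e-1$, and $\nabla^xP=P'\,\rd z$. So $\nabla^x$ is surjective on global sections, and it kills a non-zero section exactly when that section has divisor $e\,x$.
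\end{ex}

The next lemma is the key step.

\begin{lem}\label{lem:key}
Let $C$ be an untwisted nodal curve of genus $0$ with distinct smooth points $x_j$, $j\in I$. Let $\phi=[u_j]_{j\in I}\colon C\to\PP^{|I|-1}$ be a map of degree $\delta>0$ whose image meets the dense torus, and suppose that $\nabla^{x_j}u_j=0$ for all $j$. Then $\phi$ contracts all components but one. On the remaining component $A$ the points $x_{j,A}$ are not all equal, and
\begin{equation}\label{eq:shape}
\phi|_A=\big[c_j\,(z-x_{j,A})^{\delta}\big]_{j\in I}\qquad\text{for some }c_j\in\CC^* .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be any component whose image meets the torus, so that no $u_j$ vanishes identically on $A$. For $j\neq j'$, the hypothesis and \eqref{eq:diff} give, on $A$,
\[
\rd\log(u_j/u_{j'})=\frac{\nabla^{x_{j'}}u_j}{u_j}=\frac{(\nabla^{x_{j'}}-\nabla^{x_j})u_j}{u_j}=\delta\,\omega_{x_jx_{j'}} .
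\]
By \eqref{eq:form}, it follows that \eqref{eq:shape} holds on $A$. If the $x_{j,A}$ are all equal, then $A$ is contracted to a point of the torus, and the images of the adjacent components meet the torus too. As $C$ is connected and $\delta>0$, we eventually reach a component on which \eqref{eq:shape} holds and the $x_{j,A}$ are not all equal. There $\phi$ has degree $\delta$, so it contracts every other component.
\end{proof}

For a stable map $f$ to $X$ and $j\in I_i$, let $u_j$ be the $j$th homogeneous coordinate of $g_i\circ f$. Define the closed subset
\[
Z:=\{\,\nabla^{x_j}u_j=0\text{ for }j=1,\dots,k\,\}\subset\Mb_{m+k}.
\]
By Example \ref{ex:P1}, the points of $Z\cap U_{m+k}$ with smooth source are exactly those of $M^\circ$. In particular $W\subset Z$. For $f\in Z\cap U_{m+k}$, the map $g_i\circ f$ is described by Lemma \ref{lem:key} if $d_i>0$, and is constant if $d_i=0$.

\begin{prop}\label{prop:dim}
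The complement of $M^\circ$ in $Z\cap U_{m+k}$ has dimension less than $\nu$.
\end{prop}

\begin{proof}
Fix the marked source curve. By the description just given, $g_i\circ f$ depends on at most a choice of component and a point of $\PP^{n_i}$. Since $g$ is finite, $g\circ f$ determines $f$ up to finitely many choices. So the map from $Z\cap U_{m+k}$ to the Artin stack $\mathfrak M_{0,m+k}$ of prestable curves has fibres of dimension at most $\sum_in_i=n$. The singular curves form a substack of $\mathfrak M_{0,m+k}$ of dimension $m+k-4$, and $n+m+k-4=\nu-1$.
\end{proof}

\section{The log side: proof of Theorem \ref{thm:log}}\label{sec:log}

\begin{lem}\label{lem:psi}
On $W\cap\ev_h^{-1}(T)$:
\begin{enumerate}
\item the natural map $\rho^*\LL_h\to\LL_h$ is an isomorphism;
\item $\LL_h$ is generated by the sections $\omega_{qq'}(p_h)$, where $q,q'$ run over the markings other than $p_h$.
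\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $f(p_h)\in T$ and $f(x_j)\in D_j$. So no connected contracted subcurve contains both $p_h$ and an $x_j$, and forgetting the $x_j$ does not change the curve near $p_h$.

(2) Our map lies in $Z\cap U_{m+k}$. Since $g$ is finite, Lemma \ref{lem:key} shows that $f$ contracts every component $B$ on which the points $x_{j,B}$ all coincide. This applies to an unmarked component with only one node, so by stability there is no such component.

Let $A$ be the component containing $p_h$. By \eqref{eq:form}, we need markings $q,q'\neq p_h$ with $q_A\neq q'_A$. If $A$ is not contracted, two of the $x_j$ will do. If it is contracted, it has two special points besides $p_h$. Each of them is either a marking or a node leading to a branch of the curve, and every branch carries a marking by the previous paragraph.
\end{proof}

Choose general points $t_1,\dots,t_m\in T$ and, for each $h$, choose $a_h$ general linear combinations of the sections $\omega_{qq'}(p_h)$. By generic smoothness and Bertini's theorem, the equations $f(p_h)=t_h$ and the vanishing of these combinations cut $W$ in finitely many reduced points, all lying in $M^\circ$. By Lemmas \ref{lem:logclass} and \ref{lem:psi}, the number of these points is $N_\beta^{\log}(a_1,\dots,a_m)$.

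To count them, put $p_1=\infty$. Then $f$ is given by \eqref{eq:param} with $t=t_1$, and only the positions of the markings remain to be found. By \eqref{eq:form},
\begin{equation}\label{eq:linear}
\omega_{qq'}(\infty)=\big(z(q')-z(q)\big)\,\rd(1/z),
\end{equation}
so the descendent conditions at $p_1$ are linear in these positions.

\subsection{One point}

Here $a_1=k-2$. The configurations $(z_1,\dots,z_k)$ modulo affine transformations form a dense open subset of $\PP^{k-2}$. By \eqref{eq:linear} we intersect it with $k-2$ general hyperplanes. The count is $1$.

For $m\geq2$ we may assume $k=l$. Indeed, if $k<l$ then some $g_i\circ f$ is constant, while $g_i(t_1)\neq g_i(t_2)$. So the count is $0$, in agreement with $\iota(\beta)=0$.

\subsection{Two points}

Here $a_1+a_2=r-1$. Put $p_2=0$. The configuration is a point $(z_1,\dots,z_l)\in(\CC^*)^l$ with distinct entries, taken up to scaling. The condition $f(p_2)=t_2$ reads
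\[
\prod_jz_j^{e_jv_j}=t_2/t_1 .
\]
The left side is a surjective homomorphism $(\CC^*)^l\to T$, and by \eqref{eq:index} its kernel has $\iota(\beta)$ components. The relations among the $e_jv_j$ are the vectors that are constant on each block, so the identity component consists of the points that are constant on each block. Up to scaling, the solutions therefore form $\iota(\beta)$ families
\[
z_j=c_jy_i\quad(j\in I_i),\qquad[y_1:\dots:y_r]\in(\CC^*)^r/\CC^*\subset\PP^{r-1},
\]
with constants $c_j\in\CC^*$. As $t_2$ is general, the $z_j$ are distinct on a dense open subset of each family.

Apply \eqref{eq:linear} in the coordinates $z$ and $1/z$. On each family, we must impose $a_1$ general linear equations on the $y_i$ and $a_2$ general linear equations on the $y_i':=1/y_i$. The closure of the graph of $y\mapsto y'$ in $\PP^{r-1}\times\PP^{r-1}$ is the complete intersection
\[
y_1y_1'=\dots=y_ry_r'.
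\]
Indeed, these $r-1$ equations define the graph where the common value is non-zero, and the locus where it is zero has dimension $r-2$, which is too small for a component. If $H$ and $H'$ are the two hyperplane classes, each family thus contributes
\[
\int_{\PP^{r-1}\times\PP^{r-1}}H^{a_1}(H')^{a_2}(H+H')^{r-1}=\binom{r-1}{a_1}.
\]
The count is $\binom{r-1}{a_1}\iota(\beta)$.

\subsection{Three or more points}

Now \eqref{eq:dim} reads $\sum_ha_h=(r-n)-(m-3)(n-1)$. As $r\leq n$, all the $a_h$ vanish, $r=n$, and either $m=3$ or $n=1$. Each block is then a pair $I_i=\{j,j'\}$. Setting $\xi_i=e_jv_j=-e_{j'}v_{j'}$, we have
\[
f=t_1\prod_{i=1}^n\mu_i^{\xi_i},\qquad\mu_i(z)=\frac{z-z_j}{z-z_{j'}} .
\]
The values $\mu_i(p_h)$, $h\geq2$, determine the marked curve. For $m=3$ this is because $\mu_i(p_1)=1$ and a M\"obius transformation is determined by three values. For $n=1$ it is because $\mu_1$ is a coordinate. These values therefore define an injective map $M_{0,m+l}\to(\CC^*)^{n(m-1)}$, which is birational since the dimensions agree.

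By \eqref{eq:index}, the homomorphism $(\CC^*)^n\to T$ given by the $\xi_i$ has degree $\iota(\beta)$. So each condition $f(p_h)=t_h$ with $h\geq2$ leaves $\iota(\beta)$ choices for $(\mu_i(p_h))_i$, and the count is $\iota(\beta)^{m-1}$. This completes the proof of Theorem \ref{thm:log}. \qed

\section{The local side: proof of Theorems \ref{thm:cycle}, \ref{thm:loc} and \ref{thm:main}}\label{sec:loc}

\begin{prop}\label{prop:strong}
In the Chow group of $U_{m+k}$,
\[
[W]=\prod_{j=1}^k(-1)^{e_j-1}\ev_{x_j}^*D_j\cap[\Mb_{m+k}]^{\loc}.
\]
\end{prop}

\begin{proof}
\emph{The bundle.} On $\cK_{m+k}$, put $E_j=\pi_*\big(L_j\otimes\omega(x_j)\big)$ for $j\leq k$. Since $L_j^{-1}$ has no sections on any fibre, Serre duality gives $R^1\pi_*(L_j\otimes\omega)=0$ and $\pi_*(L_j\otimes\omega)=(R^1\pi_*L_j^{-1})^\vee$. Taking the residue at $x_j$ therefore gives an exact sequence
\[
0\longrightarrow(R^1\pi_*L_j^{-1})^\vee\longrightarrow E_j\longrightarrow x_j^*L_j\longrightarrow0 .
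\]
So $E_j$ is a vector bundle of rank $e_j$, whose formation commutes with base change. For $E=\bigoplus_{j\leq k}E_j$ we obtain
\begin{equation}\label{eq:euler}
\ctop(E)\cap[\cK_{m+k}]^{\vir}=\prod_{j=1}^k(-1)^{e_j-1}\ev_{x_j}^*D_j\cap[\cK_{m+k}]^{\loc}.
\end{equation}

\emph{The section.} By Lemma \ref{lem:conn}, $E$ has the section
\[
\sigma=(\nabla^{x_1}s_1,\dots,\nabla^{x_k}s_k).
\]
Let $Y$ be its zero scheme in $\epsilon^{-1}(U_{m+k})$. The pullback of $u_j$ to the twisted curve is $s_j^{b_j}$. By the compatibilities in Lemma \ref{lem:conn}, $\nabla^{x_j}s_j=0$ implies $\nabla^{x_j}u_j=0$. Hence $\epsilon(Y)\subset Z\cap U_{m+k}$.

Let $Y^\circ\subset Y$ be the open locus where the source is smooth, and thus an untwisted $\PP^1$. Since $\epsilon$ is quasi-finite, Proposition \ref{prop:dim} gives
\begin{equation}\label{eq:small}
\dim(Y\smallsetminus Y^\circ)<\nu .
\end{equation}

\emph{Transversality.} Let $f\colon\PP^1\to\cX$ be a point of $Y^\circ$. By the Euler sequence, $f^*T_\cX$ is a quotient of $\bigoplus_{j=1}^lL_j$. All the $L_j$ have non-negative degree, so $H^1(f^*T_\cX)=0$. Near $f$, the stack $\cK_{m+k}$ is therefore smooth and its virtual class is its fundamental class.

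The map $f$ to $[V/\Gamma]$ consists of a $\Gamma$-torsor and the sections $s_j$ of the associated line bundles $L_j$, subject only to an open condition. So we may deform the $s_j$ arbitrarily while fixing the marked curve and the torsor. Along these deformations $\sigma$ is the linear map $\bigoplus_j\nabla^{x_j}$, which is surjective by Example \ref{ex:P1}. Thus $\sigma$ is transverse to the zero section along $Y^\circ$, and $Y^\circ$ is smooth. The same example shows that the points of $Y^\circ$ are the maximally tangent maps. These avoid the stacky locus of $\cX$, so $\epsilon$ identifies $Y^\circ$ with $M^\circ$.

\emph{Conclusion.} We use the localised top Chern class of $\sigma$; see \cite[Section 14.1]{Fu}, and \cite{Vi} for intersection theory on stacks. It expresses the left side of \eqref{eq:euler}, restricted to $\epsilon^{-1}(U_{m+k})$, as the pushforward of a class of dimension $\nu$ on $Y$. By transversality, this class restricts to $[Y^\circ]$ on $Y^\circ$. By \eqref{eq:small}, it is then the class of the closure of $Y^\circ$. Applying $\epsilon_*$ gives the proposition.
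\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
We have $U_{m+k}=\rho^{-1}(U_m)$, so we may push Proposition \ref{prop:strong} forward by $\rho$. The left side becomes $[\Mb_m]^{\log}$ by Lemma \ref{lem:logclass}. The right side becomes $\kappa(\beta)[\Mb_m]^{\loc}$ by \eqref{eq:divisor}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:loc}]
By Theorem \ref{thm:cycle}, the class $[\Mb_m]^{\log}-\kappa(\beta)[\Mb_m]^{\loc}$ is supported on the complement of $U_m$. There $\ev_1$ takes values in $D$, and $\pt$ restricts to zero on $D$ because $\dim D<n$. This proves Theorem \ref{thm:main}. Dividing the formula of Theorem \ref{thm:log} by $\kappa(\beta)$ now gives Theorem \ref{thm:loc}.
\end{proof}

\end{document}
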